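\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mult}{^\times}
\newcommand{\inv}{^{-1}}
\newcommand{\tpi}{{\widetilde{\pi}}}
\newcommand{\tH}{{\widetilde{H}}}
\newcommand{\tJ}{{\widetilde{J}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\U}{U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
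\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Multiplicity one for similitude groups]
{An elementary proof of multiplicity one for similitude groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Adler and Prasad: over a local field
of characteristic other than two, restriction of irreducible admissible
representations from $\GSp(V)$ to $\Sp(V)$, and from $\GO(V)$ to $\OO(V)$,
is multiplicity free. The proof consists of putting a Gram matrix in
tridiagonal form, applying Baire's theorem, and computing a trace.
The same tools also shorten the proof of their uniqueness theorem for
Fourier-Jacobi models of $\GSp(4)$, and make it independent of the work of
Baruch and Rallis on $\Sp(4)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the multiplicity one theorem of
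Adler and Prasad \cite{ap} by elementary means.

We first fix notation. Throughout, $k$ is a local field whose
characteristic is different from two; the residual characteristic is
arbitrary. We are given a finite-dimensional $k$-vector space $V\neq 0$ and
a non-degenerate bilinear form on it satisfying
$\la w,v\ra=\epsilon\la v,w\ra$, where $\epsilon=\pm1$. Write $\GU(V)$ for
the group of similitudes, $\lambda\colon\GU(V)\to k\mult$ for the similitude
character, and $\U(V)$ for its kernel. These groups are $\GO(V)$ and
$\OO(V)$ if $\epsilon=1$, and $\GSp(V)$ and $\Sp(V)$ if $\epsilon=-1$.
The result in question is theorem~1.4 of \cite{ap}.

\begin{thm}
\label{thm:main}
If $\tpi$ and $\pi$ are irreducible admissible representations of $\GU(V)$
and $\U(V)$ respectively, then
$$
\dim\Hom_{\U(V)}[\tpi,\pi]\leq 1 .
$$
\end{thm}

For non-archimedean $k$, the proof in \cite{ap} combines three quoted
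results. The first is Vinroot's conjugacy theorem for similitudes
\cite{vi1,vi2}, which extends work of Wonenburger \cite{wo} and of
M\oe glin, Vign\'eras and Waldspurger \cite{mvw}. The second is the theorem
of Gelfand-Kazhdan \cite{gk} and Bernstein-Zelevinsky \cite[\S6]{bz} that
passes from orbits to distributions; it rests on localization, invariant
measures on orbits, and the constructibility of algebraic actions. The third
is the Gelfand-Kazhdan criterion, which bounds the product of a multiplicity
and the multiplicity for the contragredients.

We retain the idea of using an anti-involution, but quote none of these
results. The conjugacy theorem is proved by row reduction, with no
classification of orthogonally indecomposable modules
(lemma~\ref{lem:linalg}). The second result is replaced by a
one-paragraph consequence of Baire's theorem, which uses no algebraic
geometry and no information about orbits (lemma~\ref{lem:baire}). The third
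is replaced by a direct check that $\End_{\U(V)}(\tpi)$ is commutative.
From representation theory we need only Schur's lemma, the theorems of
Clifford and Burnside, and the simplicity of $\tpi^K$ as a module over the
Hecke algebra.

The closest earlier work is due to Tupan and to Roche and Vinroot. In
\cite[\S\S1--5]{rv1} there is a module-theoretic proof of the conjugacy
theorem. Our reduction to primary components, and the formula
$av\mapsto a^*v$ for the involution on a cyclic module, are as in that
paper. What replaces its analysis of non-degenerate submodules is an
imitation of the classical reduction of a hermitian matrix to a real
tridiagonal one. Tupan \cite{tu} discovered that, for $\GL(n)$, the geometry
of \cite{gk} can be avoided by using that a matrix is conjugate to its
transpose by a \emph{symmetric} matrix. His method, which cuts compact open
sets into pieces conjugate to their transposes, was carried over to
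similitude groups in \cite{rv2} in order to describe contragredients; that
paper uses Cayley maps and assumes odd residual characteristic.
Lemma~\ref{lem:baire} exploits the same feature of the conjugating element,
but needs neither a decomposition nor a Lie algebra.

Our two lemmas give somewhat more than theorem~\ref{thm:main} requires, and
we use this to reprove theorem~1.2 of \cite{ap} as well. Let $V$ be
symplectic of dimension four, let $J\subset\Sp(V)$ be the stabilizer of a
vector $e\neq0$, and let $Z$ be the central subgroup of $J$ formed by the
transvections along $e$.

\begin{thm}
\label{thm:fj}
Suppose that $k$ is non-archimedean. If $\pi$ and $\mu$ are irreducible
admissible representations of $\GSp(4)$ and $J$ respectively, and $Z$ acts on
$\mu$ by a nontrivial character, then $\dim\Hom_J[\pi,\mu]\leq1$.
\end{thm}

The original proof examines the Bruhat cells one at a time, and appeals to
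the theorem of Baruch and Rallis \cite{br} for the hardest orbits. Ours
does neither.

The proof of theorem~\ref{thm:main} occupies
\S\S\ref{sec:restriction}--\ref{sec:baire}, and uses nothing from the later
sections. Theorem~\ref{thm:fj} is proved in
\S\S\ref{sec:fj}--\ref{sec:completed}.

\section{Restriction to the isometry group}
\label{sec:restriction}

Put $G=\GU(V)$, $H=\U(V)$, and $G_0=k\mult H$. The squares form an open
subgroup of finite index in $k\mult$, so their preimage $G_0$ under $\lambda$
is open, normal, and of finite index in $G$. Since $k\mult$ acts on $\tpi$
by scalars, Clifford's theorem shows that $\tpi|_H$ is a finite direct sum of
irreducible representations. Thus
$$
E=\End_H(\tpi)=\End_{G_0}(\tpi)
$$
is a product of matrix algebras whose sizes are the multiplicities, and
theorem~\ref{thm:main} says that $E$ is commutative.

\subsection{Archimedean case}
Here we work with Harish-Chandra modules; this suffices, as a continuous
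intertwining map is determined by its effect on them. The group $G/G_0$ has
order at most two, and acts on $E$ by conjugation. The eigenspace for a
character $\eta$ of $G/G_0$ is $\Hom_G[\tpi,\tpi\otimes\eta]$, which has
dimension at most one by Schur's lemma. Hence $\dim E\leq2$, and $E$ is
commutative.

For the rest of the paper, $k$ is non-archimedean.

\subsection{Non-archimedean case}
\label{sec:trace}
For an $\ell$-space $X$ (a locally compact, totally disconnected Hausdorff
space), let $\cS(X)$ be the space of locally constant, compactly supported
complex functions on $X$. A distribution is a linear form on $\cS(X)$.

Let $a^*$ denote the adjoint of $a\in\End_k(V)$, so that
$g^*=\lambda(g)g\inv$ for $g\in G$. As in \cite{rv1}, call $h\in\GL(V)$
\emph{anti-unitary} if $\la hv,hw\ra=\la w,v\ra$ for all $v,w$; equivalently,
$h\in G$ and $\lambda(h)=\epsilon$. By an involution we mean an element whose
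square is $1$. Fix an anti-unitary involution $d$. For instance, one can take
$d=1$ in the orthogonal case, and let $d$ act by $1$ and $-1$ on two
complementary Lagrangians in the symplectic case. Then
$$
\tau(g)=dg^*d\inv
$$
is an anti-involution of $G$. It preserves $G_0$, and it preserves the Haar
measure of the unimodular group $G$. We will prove the following in
\S\ref{sec:baire}.

\begin{thm}
\label{thm:dist}
A distribution on $G$ that is invariant under conjugation by $H$ is
invariant under $\tau$.
\end{thm}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Choose a $\tau$-stable compact open subgroup $K\subset G_0$ so small that each
summand in a decomposition of $\tpi|_H$ into irreducibles has a nonzero
$K$-fixed vector. Then $E$ acts faithfully on the finite-dimensional space
$W=\tpi^K$. Let $\cH$ be the convolution algebra of $K$-bi-invariant functions
in $\cS(G)$; it has the anti-involution $f\mapsto f^\tau=f\circ\tau$.
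Since $W$ is a simple $\cH$-module \cite[2.10]{bz}, the map
$\rho\colon\cH\to\End_\C(W)$ is surjective by Burnside's theorem.

For $b\in E$, the distribution $f\mapsto\tr(\tpi(f)b)$ is invariant under
conjugation by $H$. So theorem~\ref{thm:dist} gives
\begin{equation}
\label{eq:trace}
\tr(\rho(f^\tau)b)=\tr(\rho(f)b)\qquad(f\in\cH,\ b\in E).
\end{equation}
Suppose that $\rho(\phi)=b\in E$. Applying \eqref{eq:trace} first with
$1\in E$ and then with $b$, we find for all $f\in\cH$ that
$$
\tr(\rho(\phi^\tau)\rho(f))=\tr(\rho(f^\tau)\rho(\phi))=\tr(\rho(f)b).
$$
As $\rho$ is surjective, this shows that $\rho(\phi^\tau)=\rho(\phi)$ whenever
$\rho(\phi)\in E$. Given two elements $b=\rho(\phi)$ and $b'=\rho(\phi')$ of
$E$, we conclude that
\[
bb'=\rho(\phi*\phi')=\rho((\phi*\phi')^\tau)
=\rho(\phi'^{\,\tau})\rho(\phi^\tau)=b'b. \qedhere
\]
\end{proof}

\section{A lemma in linear algebra}
\label{sec:linalg}

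Fix $g\in G$, and put $A=k[g]\subset\End_k(V)$. This commutative algebra
contains $g\inv$, so it is stable under $*$. It is a product of local rings
$k[X]/(p^m)$, with $p$ irreducible, and $*$ permutes the factors. Each orbit of
factors determines a self-adjoint idempotent, and $V$ is the orthogonal direct
sum of the images of these idempotents. We call these images the \emph{blocks}
of $g$. A block is \emph{local} if its orbit consists of one factor, and
\emph{split} if it consists of two.

A split block is the sum $U\oplus U'$ of the images of two idempotents
$\iota$ and $\iota^*$ with $\iota\iota^*=0$. Hence $U$ and $U'$ are totally
isotropic and in duality, and $g^*|_{U'}$ is the transpose of $g|_U$.

\begin{lemma}
\label{lem:linalg}
There is an anti-unitary involution $h$ with $hgh\inv=g^*$. It can be chosen to
fix any one given vector in a local block.
\end{lemma}

\begin{proof}
We may treat the blocks separately, so assume that there is only one. It is
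enough to find generators $v_1,\dots,v_n$ of the $A$-module $V$, and signs
$s_1,\dots,s_n$, such that
\begin{equation}
\label{eq:sym}
\la av_j,v_i\ra=s_is_j\la av_i,v_j\ra
\qquad\text{for all $a\in A$ and all $i,j$}.
\end{equation}
Indeed, for $a_i,b_j\in A$ we then have
$$
\Bigl\la\sum_i s_ia_i^*v_i,\sum_j s_jb_j^*v_j\Bigr\ra
=\sum_{i,j}s_is_j\la a_i^*b_jv_i,v_j\ra
=\Bigl\la\sum_j b_jv_j,\sum_i a_iv_i\Bigr\ra .
$$
By non-degeneracy, $\sum a_iv_i=0$ therefore implies $\sum s_ia_i^*v_i=0$. So
$$
h\Bigl(\sum a_iv_i\Bigr)=\sum s_ia_i^*v_i
$$
is well defined. It is anti-unitary by the same identity, and visibly
$h^2=1$ and $hg=g^*h$. Note that \eqref{eq:sym} is automatic when $i=j$.

\textbf{Case 1 (split block):}
Write $U=\bigoplus U_i$ as a sum of cyclic $A$-modules, and let
$U'=\bigoplus U_i'$ be the dual decomposition. Each $U_i'$ is cyclic, since an
operator and its transpose have the same minimal polynomial. Let $v_i$ be the
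sum of a generator of $U_i$ and a generator of $U_i'$. The modules
$Av_i=U_i\oplus U_i'$ are mutually orthogonal, so \eqref{eq:sym} holds with all
$s_i=1$.

\textbf{Case 2 (local block):}
Let $A'=\Hom_k(A,k)$, and for $t\in A'$ and $b\in A$ put $(bt)(a)=t(ab)$ and
$t^*(a)=t(a^*)$. Define $[v,w]\in A'$ by $[v,w](a)=\la av,w\ra$. This is
$A$-linear in $v$, and $[w,v]=\epsilon[v,w]^*$.

The submodules of $A'$ are the annihilators of the ideals of $A$, that is, of
the powers of the maximal ideal. So they are $*$-stable and form a chain.
In particular, $At=A(t+t^*)+A(t-t^*)$ is equal to one of the two summands.
Two generators of a cyclic module over a local ring differ by a unit, so every
$t\in A'$ has a unit multiple $t'$ with $t'^{\,*}=\pm t'$.

Start with any generators $v_1,\dots,v_n$ of $V$, with $v_1$ the given vector.
For $i=1,\dots,n-1$ in turn, do the following.
\begin{enumerate}[(a)]
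\item Reorder $v_{i+1},\dots,v_n$ so that $A[v_{i+1},v_i]$ is the largest of
the modules $A[v_j,v_i]$ with $j>i$.
\item Subtract $A$-multiples of $v_{i+1}$ from $v_{i+2},\dots,v_n$ so that
$[v_j,v_i]=0$ for $j>i+1$.
\item Multiply $v_{i+1}$ by a unit so that
$[v_{i+1},v_i]^*=\pm[v_{i+1},v_i]$.
\end{enumerate}
The $i$th round replaces $v_{i+1},\dots,v_n$ by other generators of the
submodule that they span, so it preserves the relations obtained in earlier
rounds. At the end, $[v_i,v_j]=0$ for $|i-j|>1$, and
$[v_{i+1},v_i]=\delta_i[v_i,v_{i+1}]$ for some signs $\delta_i$. Then
\eqref{eq:sym} holds with $s_1=1$ and $s_{i+1}=\delta_is_i$, and $hv_1=v_1$.
\end{proof}

\section{Invariant distributions: proof of multiplicity one completed}
\label{sec:baire}

Let $\Gamma$ be a second countable $\ell$-group acting continuously on an
$\ell$-space $X$, and let $\chi$ be a character of $\Gamma$ with open kernel.
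Put $(\gamma f)(x)=f(\gamma\inv x)$. A distribution $T$ on $X$ is
\emph{$\chi$-equivariant} if $T(\gamma f)=\chi(\gamma)T(f)$ for all $\gamma$
and $f$. Call a point of $X$ \emph{null} if it is fixed by some $\gamma$ that
lies in a compact open subgroup of $\Gamma$ and has $\chi(\gamma)\neq1$.

\begin{lemma}
\label{lem:baire}
If $T$ is $\chi$-equivariant and every point of its support is null,
then $T=0$.
\end{lemma}

\begin{proof}
Suppose that the support $S$, a closed $\Gamma$-stable set, is not empty. For a
compact open subgroup $K$ of $\Gamma$, let $X_K$ be the set of points fixed by
some element of $K\smallsetminus\ker\chi$. This set is $K$-stable, and it is
closed because $K\smallsetminus\ker\chi$ is compact. The sets $X_K$ cover $S$.
There are only countably many $K$, each being a finite union of members of a
countable base. So by Baire's theorem, some $S\cap X_K$ has nonempty interior
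in $S$. The complement $\Omega$ of the closure of $S\smallsetminus X_K$ is then
a $K$-stable open subset of $X$ with $\emptyset\neq\Omega\cap S\subset X_K$.
For $f\in\cS(\Omega)$, form the average
$$
F=\int_K\chi(\gamma)\inv\,\gamma f\,d\gamma\ \in\ \cS(\Omega),
$$
where $K$ has volume one. The integral is a finite sum, so $T(F)=T(f)$. Since
$\gamma F=\chi(\gamma)F$ for $\gamma\in K$, the function $F$ vanishes on $X_K$,
and hence on $S$. As $F$ is locally constant, $T(F)=0$. Thus $T$ vanishes on
$\Omega$, although $\Omega$ meets $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:dist}]
Let $\tH$ be the closed subgroup of $G\times\{\pm1\}$ consisting of the pairs
$(h,1)$ with $h\in H$ and the pairs $(h,-1)$ with $h$ anti-unitary. Let $\sgn$
be the second projection. Since $*$ commutes with conjugation by elements of
$G$, the group $\tH$ acts on $G$ by
$$
(h,1)\cdot g=hgh\inv,\qquad (h,-1)\cdot g=hg^*h\inv ,
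$$
and $(d,-1)$ acts as $\tau$. If $T$ is $H$-invariant, then $T-\tau T$ is
$\sgn$-equivariant. By lemma~\ref{lem:linalg}, every $g\in G$ is fixed by some
$(h,-1)$ with $h^2=1$. This element lies in a compact open subgroup of $\tH$,
namely the stabilizer of $L+hL$ for any lattice $L\subset V$. So every point of
$G$ is null, and $T-\tau T=0$ by lemma~\ref{lem:baire}.
\end{proof}

The proof of theorem~\ref{thm:main} is now complete.

\section{Fourier-Jacobi models: reduction to distributions}
\label{sec:fj}

From now on, $V$ is symplectic of dimension four. We identify $\tH$ with the
group of $h\in G$ such that $\lambda(h)=\pm1$, so that $\sgn=\lambda$. Let $\tJ$
be the stabilizer of $e$ in $\tH$, and choose $d$ to lie in $\tJ$. For $x\in V$
and $z\in k$, put
$$
n_x(v)=\la v,x\ra x,\qquad t_z=1+zn_e .
$$
Then $Z=\{t_z\}$, the map $\tau$ preserves $J$, and $\tau(t_z)=t_z$. Let $\psi$
be the nontrivial character of $k$ such that $t_z$ acts on $\mu$ by $\psi(z)$.
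As in \cite{br} and \cite{ap}, uniqueness comes from the following statement,
which we prove in \S\ref{sec:completed}.

\begin{thm}
\label{thm:fj-dist}
A distribution on $G$ that is invariant under conjugation by $J$, and
$\psi$-equivariant for left translation by $Z$, is invariant under $\tau$.
\end{thm}

The deduction is a version of the argument of Gelfand and Kazhdan.

\begin{proof}[Proof of theorem~\ref{thm:fj}]
Put $\theta(g)=\tau(g)\inv$, an automorphism of $G$ and of the unimodular group
$J$. The character of $\pi$ is $\tau$-invariant by theorem~\ref{thm:dist}. So
is the character of $\mu$, by theorem~\ref{thm:fj-dist} applied to
$f\mapsto\tr\mu(f|_J)$. An irreducible admissible representation is determined
by its character \cite[2.20]{bz}, so the smooth duals satisfy
$\pi^\vee\cong\pi\circ\theta$ and $\mu^\vee\cong\mu\circ\theta$.

Assume that $\Hom_J[\pi,\mu]\neq0$. Then there is a surjective $J$-map
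$\pi^\vee\to\mu^\vee$. Its transpose gives an injective $J$-map
$C\colon\mu\to\overline\pi$, where $\overline\pi\supset\pi$ is the full linear
dual of $\pi^\vee$. Each $f\in\cS(G)$ acts as a map
$\pi(f)\colon\overline\pi\to\pi$ of finite rank. By Burnside's theorem, as in
\S\ref{sec:trace}, these maps include $\xi\mapsto\xi(v^\vee)v$ for all
$v\in\pi$ and $v^\vee\in\pi^\vee$. Consequently, a linear map
$R\colon\pi\to\overline\pi$ is zero if $\tr(\pi(f)R)=0$ for all $f$.

Let $\Phi\in\Hom_J[\pi,\mu]$ be nonzero, hence surjective.
Theorem~\ref{thm:fj-dist} applies to the distribution
$f\mapsto\tr(\pi(f)C\Phi)$. Evaluating it on $f*f'$, we get
$$
\tr\bigl(\pi(f')\,C\Phi\,\pi(f)\bigr)
=\tr\bigl(\pi(f'^{\,\tau})\,\pi(f^\tau)\,C\Phi\bigr).
$$
Letting $f'$ vary, we see that $\Phi\pi(f)=0$ if and only if $\pi(f^\tau)C=0$.
The second condition does not involve $\Phi$, and every line in $\pi$ is the
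image of some $\pi(f)$. So all nonzero $\Phi$ have the same kernel, and by
Schur's lemma they are proportional.
\end{proof}

\section{Descent to planes}
\label{sec:descent}

Not every point of $G$ will be null. We remove the troublesome ones by adding a
vector variable and descending to a smaller group, a technique borrowed from
\cite{agrs} and \cite{sun}. It uses the following form of Frobenius reciprocity
\cite[\S1.5]{be}.

\begin{lemma}
\label{lem:frob}
Let $\Gamma$, $X$ and $\chi$ be as in \S\ref{sec:baire}, and let $X\to Y$ be a
continuous equivariant map to an $\ell$-space on which $\Gamma$ acts
continuously and transitively. Let $y\in Y$ have fiber $X_y$ and stabilizer
$\Gamma_y$, and suppose that $\Gamma$ and $\Gamma_y$ are unimodular. Then there
is a linear bijection $T\mapsto T_y$ from the $\chi$-equivariant distributions
on $X$ to the $\chi|_{\Gamma_y}$-equivariant distributions on $X_y$, and the
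support of $T_y$ is the intersection of $X_y$ with the support of $T$.
\end{lemma}

For a symplectic plane $V_1$, the group $\tH_1$ of elements of $\GL(V_1)$ of
determinant $\pm1$ acts on $X_1=\GL(V_1)\times V_1$, as in \S\ref{sec:baire} on
the first factor and in the natural way on the second. The next result is
lemma~6.2 of \cite{ap}. The fact about $k^2$ that ends its proof is also well
known; compare \cite[lemma~4.6]{pr}.

\begin{lemma}
\label{lem:plane}
Every $\Sp(V_1)$-invariant distribution on $X_1$ is $\tH_1$-invariant.
\end{lemma}

\begin{proof}
We must show that a $\sgn$-equivariant distribution $T$ is zero. Unless $g$ has
two distinct eigenvalues in $k$, the ring $k[g]$ is local, and $(g,v)$ is null
by lemma~\ref{lem:linalg}. By lemma~\ref{lem:baire}, it therefore suffices to
show that, for disjoint compact open sets $D,D'\subset k\mult$, the distribution
$T$ vanishes on the $\tH_1$-stable open set where $g$ has one eigenvalue in $D$
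and one in $D'$.

Apply lemma~\ref{lem:frob} to the map that sends such a point $(g,v)$ to the
ordered pair $(l,l')$ of eigenlines of $g$. (An anti-unitary $h$ sends $(l,l')$
to $(hl',hl)$.) The fiber is $D\times D'\times k^2$, and the stabilizer acts
trivially on $D\times D'$. So it is enough to show that a distribution $T_0$ on
$k^2$ is zero if, for all $c\in k\mult$, it is invariant under
$(x,y)\mapsto(cx,c\inv y)$ and changes sign under $(x,y)\mapsto(c\inv y,cx)$.

The last map preserves $B\times cB$ for any compact open $B\subset k$, so $T_0$
gives this set mass zero. Let $\fo$ be the ring of integers and $\fp$ its
maximal ideal. For $m,n\in\mathbb{Z}$, $a,b\in k\mult$, and $r\geq1$, the sets
$\fp^m\times\fp^n$ and $a(1+\fp^r)\times b(1+\fp^r)$ thus have mass zero. By
subtraction, so does $a\fo\mult\times\fp^n$. This is a finite disjoint union of
$\fo\mult$-translates of $a(1+\fp^r)\times\fp^n$, which therefore has mass
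zero, as does $\fp^n\times a(1+\fp^r)$. The characteristic functions of all
these sets span $\cS(k^2)$.
\end{proof}

\begin{lemma}
\label{lem:one-block}
Let $T$ be a distribution on $G$ that is $\sgn$-equivariant for $\tJ$. If $g$
lies in the support of $T$, then $e$ lies in a single block of $g$.
\end{lemma}

\begin{proof}
Suppose not. Then $g$ has two blocks $V_1$ and $V_2$, both planes, and both
components of $e$ are nonzero. The restrictions of $g$ to the two planes have
the same determinant and different characteristic polynomials, so their traces
$y_1$ and $y_2$ differ. Note that $g+g^*$ acts on $V_i$ by the scalar $y_i$.
Choose disjoint compact open neighborhoods $D_i$ of $y_i$ in $k$.

For any $g'\in G$, the characteristic polynomial of the self-adjoint operator
$g'+g'^{\,*}$ is the square of a monic quadratic (a Pfaffian) that depends
continuously on $g'$. The set $G_D$ of those $g'$ for which this quadratic has a
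root in each $D_i$ is open and $\tH$-stable. For $g'\in G_D$, the generalized
eigenspaces of $g'+g'^{\,*}$ form an ordered orthogonal decomposition of $V$
into two $g'$-stable planes. The group $\tH$ is transitive on such
decompositions, and also on $V\smallsetminus\{0\}$.

By lemma~\ref{lem:frob}, $T$ corresponds to a $\sgn$-equivariant distribution
for $\tH$ on $G\times(V\smallsetminus\{0\})$. Restrict this to
$G_D\times(V\smallsetminus\{0\})$, and apply the lemma again, now to the map to
decompositions. We obtain a distribution $T'$, with $(g,e)$ in its support, on
the subset of
$$
Q=\{(g_1,v_1,g_2,v_2)\in X_1\times X_2 : (v_1,v_2)\neq(0,0)\}
$$
where $\det g_1=\det g_2$ and $\tr g_i\in D_i$. This subset is closed, so we
may regard $T'$ as a distribution on $Q$. It is invariant under
$\Sp(V_1)\times\Sp(V_2)$, and changes sign under $(h_1,h_2)$ when
$\det h_1=\det h_2=-1$.

The open set $v_2\neq0$ is the product of $X_1$ with an open subset of $X_2$,
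so lemma~\ref{lem:plane} shows that $T'$ is $\tH_1$-invariant there. Likewise,
$T'$ is $\tH_2$-invariant where $v_1\neq0$. Where both vectors are nonzero, $T'$
is therefore invariant under $(h_1,h_2)$, and hence zero. But this open set
contains $(g,e)$, a contradiction.
\end{proof}

\section{Proof of uniqueness completed}
\label{sec:completed}

We now prove theorem~\ref{thm:fj-dist}. Let $z\in k$ act on $G$ by
$g\mapsto t_zgt_z$. This commutes with the action of $\tJ$, so
$\Gamma=\tJ\times k$ acts on $G$. Put $\chi(h,z)=\lambda(h)\psi(2z)$. If $T$ is
as in the theorem, then $T-\tau T$ is $\chi$-equivariant, because
$t_zgt_z=t_z\inv(t_{2z}g)t_z$. Let $S$ be the support of $T-\tau T$. By
lemma~\ref{lem:baire}, we need only show that every $g\in S$ is null.

By lemma~\ref{lem:one-block}, $e$ lies in a block $V_0$ of $g$. If $V_0$ has an
anti-unitary involution that fixes $e$ and conjugates $g$ to $g^*$, then $g$ is
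null, since lemma~\ref{lem:linalg} supplies a suitable involution on the other
block, if there is one. That lemma also settles the case where $V_0$ is local.
So let $V_0=U\oplus U'$ be split, write $e=u+u'$ accordingly, and put
$\lambda=\lambda(g)$.

\textbf{Case 1:} \emph{One of $u,u'$ is zero.}
(Compare lemma~7.3 of \cite{ap}.) Say $e\in U$. Let $\fn\cong\Sym^2U$ be the
span of the operators $n_x$ with $x\in U$. These operators are skew-adjoint and
kill $e$, and the product of any two is zero. So $1+\fn$ is a subgroup of $J$
isomorphic to $\fn$. Since $gn_xg\inv=\lambda\inv n_{gx}$, the eigenvalues of
$\Ad g$ on $\fn$ have the form $\alpha\beta/\lambda$, where $\alpha,\beta$ are
eigenvalues of $g|_U$ in $\bar k$. None of them is $1$, as $\lambda/\beta$ is an
eigenvalue of $g|_{U'}$, which has no eigenvalue in common with $g|_U$. Choose
$z$ with $\psi(2z)\neq1$, and solve
$$
(1-\Ad g)N=-z(1+\Ad g)n_e
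$$
for $N\in\fn$. This equation says that $(1+N,z)\in\Gamma$ fixes $g$. That
element lies in a compact open subgroup, since $1+N$ stabilizes $L+NL$ for any
lattice $L$. Thus $g$ is null.

\textbf{Case 2:} \emph{The vectors $u,u'$ generate $U,U'$ over $k[g]$.}
Then $e$ generates $V_0$, and \eqref{eq:sym} holds with $n=1$, $v_1=e$, and
$s_1=1$. The resulting involution fixes $e$, so $g$ is null.

Outside these two cases, $u$ and $u'$ are nonzero and one of them, say $u'$,
fails to generate. Then $U$ and $U'$ are planes, $V_0=V$, and $u'$ is an
eigenvector. As $U$ and $U'$ are primary, $g$ has a double eigenvalue
$\alpha\in k$ on $U$, and the double eigenvalue $\lambda/\alpha\neq\alpha$ on
$U'$. In particular, $g^*u'=\alpha u'$.

\textbf{Case 3:} \emph{In this situation, $\la u,u'\ra=0$.}
Then $u$ spans the $g$-stable line $U\cap u'^{\perp}$, so $gu=\alpha u$. Choose
$x\in U$ with $\la x,u'\ra=1$, and let $(x',u')$ be the basis of $U'$ dual to
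the basis $(u,x)$ of $U$. If $gx=\alpha x+cu$, then $g^*x'=\alpha x'+cu'$. The
involution $h$ that exchanges $u$ with $u'$ and $x$ with $x'$ is anti-unitary
and fixes $e$. The similitudes $hgh\inv$ and $g^*$ agree on $U'$, preserve $U$,
and have the same multiplier, so they are equal. Again $g$ is null.

\textbf{Case 4:} \emph{In this situation, $\la u,u'\ra\neq0$.}
Then
$$
\la ge,e\ra=(\alpha-\lambda/\alpha)\la u,u'\ra\neq0 .
$$
Suppose that $g$ is not null. In the manner of \cite{agrs}, we move $g$ within
the support. Since $k$ is central in $\Gamma$, every $t_zgt_z$ is a point of $S$
that is not null, so it too falls under Case~4. Hence, for every $z\in k$, the
characteristic polynomial $X^4-c_1X^3+c_2X^2-\cdots$ of $t_zg$ (a conjugate of
$t_{z/2}gt_{z/2}$) has the form $(X^2-yX+\lambda)^2$. This gives
$$
4c_2=c_1^2+8\lambda .
$$
But $t_zg=g+zn_eg$, and $n_eg$ has rank one. So $c_2$ is an affine function of
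$z$, while $c_1=\tr g+z\la ge,e\ra$. Comparing coefficients of $z^2$, we get
$\la ge,e\ra=0$, a contradiction.

Every point of $S$ is therefore null. This proves theorem~\ref{thm:fj-dist},
and with it theorem~\ref{thm:fj}.

\begin{remark}
Every irreducible admissible representation of $\Sp(4)$ is a direct summand of
the restriction of one of $\GSp(4)$. So the uniqueness theorem of \cite{br} is
a consequence of the above.
\end{remark}

\end{document}
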